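\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\title{Defect Measures and a Boussinesq System in the Quasineutral Limit of an Inhomogeneous Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Xa}{X_{\mathrm{app}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
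\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Main}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study the quasineutral limit of the cold Euler--Poisson system on $\T^d$, $d\ge2$, with a nonconstant analytic ion density and ill prepared data. For well prepared data the limit is known to be the lake equation. We show that plasma oscillations change the limit system, and we identify the new one. For every datum in a dense subspace of the energy space we construct smooth solutions, on a time interval independent of the Debye length, whose initial values converge to that datum in $C^\infty$. Their electric field has a microlocal defect measure at positive times, which we compute. The defect measure and the limit current obey a closed system: the anelastic Boussinesq equations, with the wave action as buoyancy and the plasma frequency as gravitational potential. No symmetry or smallness of the datum is assumed. A main step is the proof that nonlinear plane plasma oscillations of small steepness are linearly stable in every dimension.
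\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}

\subsection{Introduction}

This paper concerns the limit $\la\to0$ in the cold plasma equations
\begin{equation}\label{EP}
\partial_t\rho^\la+\dive(\rho^\la u^\la)=0,\qquad
\partial_tu^\la+u^\la\cdot\nabla u^\la=\nabla V^\la,\qquad
\la^2\Delta V^\la=\rho^\la-b(x),
\end{equation}
on the torus $\T^d$, $d\ge2$. Here $\rho^\la$ and $u^\la$ are the density and the velocity of the electrons, $E^\la=\nabla V^\la$ is the electric field, and $\la$ is the scaled Debye length. The ion density, or doping profile, $b$ is assumed \emph{positive, real analytic and nonconstant}. We write
\[
\om=\sqrt b,
\]
so that $\om/\la$ is the local plasma frequency. The energy controls $\la E^\la$ in $L^2$. Data are well prepared when $\la E^\la$ and $\dive(bu^\la)$ initially tend to zero. All other data launch plasma oscillations that carry a finite part of the energy.

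The basic question is what these oscillations do to the limit flow. Grenier \cite{G95} for the Vlasov--Poisson system, and Donatelli and Marcati \cite{DM} for the Navier--Stokes--Poisson system, described the limit by means of time oscillating correctors and of a microlocal defect measure $\nu^E$ of the electric field, in the sense of G\'erard \cite{Ge} and Tartar \cite{Ta}. Such a description does not determine $\nu^E$. One would like to know whether smooth data can generate it, which equation it satisfies, and whether it moves the fluid.

In the following works the limit is identified, and no defect measure appears. For constant $b$ and ill prepared data the oscillations stay smooth in space and can be filtered out; see Grenier \cite{G96}, Masmoudi \cite{Ma}, Loeper \cite{Lo}, Ju, Li and Li \cite{JLL}, and recently Bian and Grenier \cite{BG}. For variable $b$ and well prepared data, Brenier's modulated energy \cite{Br} leads to the lake equation
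\begin{equation}\label{lake}
\partial_tv+v\cdot\nabla v+\nabla p=0,\qquad \dive(bv)=0;
\end{equation}
see Barr\'e, Chiron, Goudon and Masmoudi \cite{BCGM} and Rosenzweig and Serfaty \cite{RoS}.

When $b$ varies and the data are ill prepared, neighbouring particles oscillate at different frequencies. This phase mixing was found by Dawson \cite{Da}; see \cite{Ba} for the linear theory and \cite{Ro} for the resulting blow-up in one dimension. At time $t$ the wavelength is of order $\la/t$. Hence $\rho^\la-b$ is of order $t$ and $\nabla u^\la$ is of order $t/\la$. There is no uniform Sobolev bound, and Gronwall's lemma loses a factor $\exp(Ct^2/\la)$.

We construct solutions that go through this regime, and we prove that their limit solves
\begin{equation}\label{B}
\partial_tv+v\cdot\nabla v+\nabla p=-A\nabla\om,\qquad
\partial_tA+v\cdot\nabla A=0,\qquad \dive(bv)=0.
\end{equation}
The new unknown $A\ge0$ is the wave action per unit mass, and $\om^3A$ is the spatial density of $\nu^E$. Its initial value is obtained from the datum by a linear scattering map. To our knowledge this is the first derivation from smooth data, without symmetry, of a closed quasineutral system with a nonzero defect measure.

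The form of \eqref{B} has well known antecedents. The force $-A\nabla\om$ is a ponderomotive force. It is an infinite dimensional instance of the correction to constrained motion found by Rubin and Ungar \cite{RU} and Takens \cite{Tk}; see also \cite{Bo}, and Drivas and Glukhovskiy \cite{DG} for this principle in continuum mechanics. Our ansatz follows the formal theories of Whitham \cite{Wh} and of Andrews and McIntyre \cite{AM}. We use the Lagrangian viewpoint of Ebin and Marsden \cite{EM}. We solve backward from the mixed state, as Caglioti and Maffei \cite{CM} did for Landau damping. Finally, we beat a subexponential loss by Gevrey regularity, as in the theory of weakly hyperbolic equations \cite{Bs}.

The main obstacle is stability. A linear instability of the short waves would grow on the time scale $\la$. This is a real danger: with pressure, small periodic waves are unstable already in one dimension \cite{NRS}. We prove that for a cold plasma the second variation of the action has a sign that excludes such instabilities.

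\subsection{Plan of the paper}
\begin{itemize}
\item Section 2 contains notation and tools. In Section 3 we construct the scattering map and state the two Main Theorems.
\item In Section 4 we prove the stability of plane oscillations.
\item In Section 5 we build correctors to all orders in $\la/t$. They give an approximate solution with an almost exponentially small error.
\item In Section 6 we show that the linearized flow grows more slowly than this error decays.
\item In Section 7 we obtain the exact solutions and pass to the limit.
\end{itemize}

\section{Preliminaries}

\subsection{Notations}
\begin{itemize}
\item[a)] $\|\cdot\|$ is the $L^2$ norm or the $L^2$ operator norm. The fast time is $\tau=t/\la$. Dots denote $\partial_t$ and primes denote $\partial_\tau$. Constants never depend on $\la$.
\item[b)] $Q=\nabla\Delta^{-1}\dive$ and $P=I-Q$. A gradient is an element of the range of $Q$. We set $\Delta_b=\dive(b\nabla\,\cdot)$ and $\PP=I-\nabla\Delta_b^{-1}\dive(b\,\cdot)$. Thus $\PP$ projects onto $\{\dive(bw)=0\}$ along gradients.
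\item[c)] $(\nabla X)_{il}=\partial_lX_i$ and $\cof G=(\det G)G^{-T}$. We denote by $\Psi^m$ the pseudodifferential operators of order $m$ on $\T^d$.
\item[d)] We fix the exponents $s=1.01$, $s_1=1.02$ and $\mu=3s_1-2=1.06$.
\end{itemize}

\subsection{Technical tools}

\subsubsection{Lagrangian formulation}
Let $X-\id$ be periodic, let $G=\nabla X$, and assume $\|G-I\|_\infty<c_d$, a small dimensional constant. Then $X$ is a diffeomorphism. Put
\[
\varrho=b/\det G,\qquad \rho=\varrho\circ X^{-1},\qquad
\FF(X)=\big(\nabla\Delta^{-1}(\rho-b)\big)\circ X .
\]
Every smooth solution of
\begin{equation}\label{ODE}
X''=\FF(X)
\end{equation}
gives a solution of \eqref{EP}, with $u^\la\circ X=\dot X$ and $E^\la\circ X=\ddot X$.

The field $w\circ X^{-1}$ is a gradient if and only if $G^Tw$ is one. It is divergence free if and only if $(\cof G)^Tw$ is. The operator
\[
\MM_Xw=P(G^Tw)+Q\big((\cof G)^Tw\big)
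\]
is close to the identity on $L^2$. Therefore $Q_Xw=(Q(w\circ X^{-1}))\circ X$ satisfies
\begin{equation}\label{QX}
Q_X=\MM_X^{-1}Q\,(\cof G)^T,\qquad I-Q_X=\MM_X^{-1}P\,G^T .
\end{equation}
In particular $Q_X$ is a Lipschitz function of $G\in L^\infty$. The same formulas hold on $\R^d$. On the torus we also have
\begin{equation}\label{F}
\FF(X)=\MM_X^{-1}\nabla\Delta^{-1}\big(b-b(X)\det G\big).
\end{equation}
A displacement $\eta$ changes $\rho$ by $-\dive(\rho\,\eta\circ X^{-1})$ to first order. Hence
\begin{equation}\label{K}
d\FF(X)=-K,\qquad K\eta=Q_X(\varrho\eta)-\mathsf H\eta,\qquad \mathsf H=\nabla(\FF(X))\,G^{-1}.
\end{equation}
For any symmetric matrix field $\mathsf H$, the operator $Q_X\varrho-\mathsf H$ is selfadjoint on $L^2(b\,dy)$.

\begin{lemma}\label{lemF}
Let $m>d/2+2$ be an integer. The map $\FF$ is smooth in the $H^m$ topology. The corresponding operator norms of $\MM_X^{-1}$, $d\FF(X)$ and $d^2\FF(X)$ are bounded by a polynomial in $\|X-\id\|_{H^m}$. An $H^m$ solution of \eqref{ODE} with $(X,X')$ smooth at one time is smooth.
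\end{lemma}

\begin{proof}
The curl of $\MM_Xw$ is $\sum_i\nabla w_i\wedge\nabla X_i$ and its divergence is $\cof G:\nabla w$. So $\MM_X$ is a polynomial in $X$ with values in the bounded operators on $H^m$. Apply $m-1$ derivatives to these two expressions. For $c_d$ small, independently of $m$, the terms $(G-I)\partial^mw$ are absorbed. Moser's inequality then gives
\[
\|w\|_{H^m}\le C_m\big(\|\MM_Xw\|_{H^m}+\|\nabla G\|_\infty\|w\|_{H^{m-1}}+\|G\|_{H^{m-1}}\|\nabla w\|_\infty\big).
\]
Interpolation with $\|w\|\le C\|\MM_Xw\|$ yields a polynomial a priori bound. Invertibility follows by continuity along the segment from $\id$ to $X$, and \eqref{F} gives the claims on $\FF$. The same inequality bounds each higher norm of $\FF(X)$ linearly in that norm of $X$, once $X$ is bounded in $H^m$. This propagates smoothness.
\end{proof}

\subsubsection{Gevrey spaces}
Let $\GG_r$ be the Banach algebra with norm $|f|_r=\sum_\xi e^{r|\xi|^{1/s}}|\hat f(\xi)|$. Let $\GG_r^1$ have the norm $|f|_r+|\nabla f|_r$. The Gevrey class $G^s=\bigcup_{r>0}\GG_r$ contains cutoff functions.

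\begin{lemma}\label{lemG}
Uniformly for small $r$, the operator $\nabla\Delta_b^{-1}$ maps the mean free part of $\GG_r$ into $\GG_r^1$, and $\PP$ is bounded on $\GG^1_r$. The bilinear map $(f,g)\mapsto\PP(f\nabla g)$ is bounded on $\GG_r^1$.
\end{lemma}

\begin{proof}
Let first $r=0$. On functions with two derivatives in $\GG_0$, the operator $b^{-1}\Delta_b$ is a compact perturbation of $\Delta$, and its kernel consists of the constants. So $\Delta_b$ is invertible between the mean free subspaces. Since $b$ is analytic, conjugation by $e^{r|D|^{1/s}}$ changes $\Delta_b$ by $o(1)$ in operator norm as $r\to0$. This proves the first two claims. For the last one, use $\PP=\PP P$ and the fact that $P(f\nabla g)$ has curl $\nabla f\wedge\nabla g$.
\end{proof}

By Taylor's formula, $w\mapsto b(\id+w)$ and $w\mapsto\om(\id+w)^{\pm1/2}$ are holomorphic near $0$ in these algebras when $r$ is small.

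\subsubsection{Scattering theory}
We use the following two results for bounded selfadjoint operators and an open interval $I$.

\begin{theorem}[Mourre \cite{Mo}]\label{Mourre}
Let $\mathsf A$ be selfadjoint, possibly unbounded, and let $e^{it\mathsf A}He^{-it\mathsf A}$ be $C^2$ in norm. Assume that $H$ has no eigenvalue in $I$, and that $1_I(H)\,i[H,\mathsf A]\,1_I(H)\ge c1_I(H)$ modulo a compact operator, with $c>0$. Then $\langle\mathsf A\rangle^{-1}(H-z)^{-1}\langle\mathsf A\rangle^{-1}$ is uniformly bounded for nonreal $z$ with $\re z$ in a compact subset of $I$.
\end{theorem}

\begin{theorem}[Kato, Lavine; {\cite[Theorems XIII.30, XIII.31]{RS}}]\label{KL}
Let $H_1-H_0=B_1^*B_0$ with $B_0,B_1$ bounded. Assume that $B_i(H_i-z)^{-1}B_i^*$, $i=0,1$, are uniformly bounded for nonreal $z$ with $\re z\in I$. Then $e^{-i\tau H_1}e^{i\tau H_0}1_I(H_0)$ has a strong limit as $\tau\to+\infty$, which is unitary from the range of $1_I(H_0)$ onto that of $1_I(H_1)$.
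\end{theorem}

\section{Statement of the problem and Main Results}

\subsection{The initial layer}
For $t=O(\la)$ the pair $(u,e)=(u^\la,\la E^\la)$ is governed by the linear system
\begin{equation}\label{lin}
u'=e,\qquad e'=-Q(bu).
\end{equation}
It conserves $\int b|u|^2+|e|^2$ on the energy space $\mathcal H=L^2\times QL^2$. Since $b$ is analytic and nonconstant, its critical set and its level sets have measure zero, and it has finitely many critical values. Put $n_\ini=\nabla b/|\nabla b|$.

\begin{proposition}\label{scat}
Let $(u,e)$ solve \eqref{lin} with datum $(u_\ini,e_\ini)\in\mathcal H$, and let $v_\ini=\PP u_\ini$. There is a unique $a_\ini\in L^2(\T^d;\mathbb C)$ such that, in $L^2$ as $\tau\to+\infty$,
\begin{equation}\label{asy}
u-v_\ini-\om^{1/2}n_\ini\im(a_\ini e^{i\tau\om})\to0,\qquad
e-\om^{3/2}n_\ini\re(a_\ini e^{i\tau\om})\to0 .
\end{equation}
The map $(u_\ini,e_\ini)\mapsto(v_\ini,a_\ini)$ is an isomorphism from $\mathcal H$ onto $\PP L^2\times L^2(\T^d;\mathbb C)$.
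\end{proposition}

\begin{proof}
We apply Mourre theory to an operator of order zero, as was done in \cite{CS} for internal waves. Let $B=QbQ$, acting on gradients, and let $w=u-v_\ini$. The complex gradient $\mathcal Z=e+i\sqrt B\,w$ solves $\mathcal Z'=i\sqrt B\,\mathcal Z$.

The operator $B$ has no eigenvalue. Indeed, let $\dive((b-c)\nabla p)=0$ with $p\in H^1$ real. Test with $p\,g((b-c)/\e)$, where $g$ is smooth and equals the sign function outside $[-1,1]$. Letting $\e\to0$ gives $\int|b-c||\nabla p|^2=0$.

Let $\mathcal R$ be the multiplier $\xi/|\xi|$, which is unitary from mean free functions onto gradients. Let $H$ equal $\sum_l\mathcal R_lb\mathcal R_l$ on mean free functions and $1+\max b$ on constants. Modulo smoothing operators, $H-b=-\frac12\sum_l[\mathcal R_l,[\mathcal R_l,b]]\in\Psi^{-2}$. Put $H_0=\om$ and $H_1=\sqrt H$. Cauchy's formula and the resolvent identity give $H_1-H_0\in\Psi^{-2}$.

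Take $\mathsf A=i(\nabla\om\cdot\nabla+\frac12\Delta\om)$. The iterated commutators of $H_0$ and $H_1$ with $\mathsf A$ lie in $\Psi^0$, and $i[H_l,\mathsf A]-|\nabla\om|^2$ is compact. Also $g(H_1)-g(\om)$ is compact for continuous $g$. So Theorem \ref{Mourre} applies to both operators away from the critical values of $\om$ and the eigenvalue on constants. Since $\langle D\rangle^{-1}\langle\mathsf A\rangle$ and $\langle D\rangle(H_1-H_0)\langle D\rangle$ are bounded, Theorem \ref{KL} applies too. We exhaust the spectrum by such intervals. It follows that $e^{-i\tau H_1}e^{i\tau\om}$ converges strongly to a unitary map from $L^2$ onto the mean free functions.

Thus $\mathcal Z-\mathcal R(fe^{i\tau\om})\to0$, where $\mathcal Z(0)\mapsto f$ is unitary. Moreover $\mathcal R(fe^{i\tau\om})-n_\ini fe^{i\tau\om}\to0$. This is the symbolic calculus if $f\in C_c^\infty(\{\nabla b\ne0\})$, and follows by density in general. Finally, $H_1^{-1}-\om^{-1}$ is compact and $fe^{i\tau\om}\rightharpoonup0$. As $e=\re\mathcal Z$ and $w=\im B^{-1/2}\mathcal Z$, we obtain \eqref{asy} with $a_\ini=\om^{-3/2}f$.
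\end{proof}

By Proposition \ref{scat} and Lemma \ref{lemG},
\[
\mathcal D=\big\{(u_\ini,e_\ini)\in\mathcal H:\ v_\ini,a_\ini\in G^s,\ \ \supp a_\ini\subset\{\nabla b\ne0\}\big\}
\]
is a \emph{dense linear subspace} of $\mathcal H$.

\subsection{Main results}

\begin{Main}\label{M1}
Let $(u_\ini,e_\ini)\in\mathcal D$. There are $T>0$, a smooth solution $(v,A)$ of \eqref{B} on $[0,T]$ with initial value $(v_\ini,\frac12|a_\ini|^2)$, and, for all small $\la$, smooth solutions of \eqref{EP} on $[0,T]$ with the following properties. Define $\varphi$ and $a$ by
\[
(\partial_t+v\cdot\nabla)\varphi=\om,\quad \varphi(0)=0,\qquad
(\partial_t+v\cdot\nabla)a=0,\quad a(0)=a_\ini .
\]
Then $\nabla\varphi\neq0$ on $\supp a$ for $0<t\le T$. Set $n=\nabla\varphi/|\nabla\varphi|$ there.
\begin{itemize}
\item[\bf(i)] $(\rho^\la,u^\la,\la E^\la)|_{t=0}\to(b,u_\ini,e_\ini)$ in $C^\infty(\T^d)$.
\item[\bf(ii)] For every $t\in(0,T]$, weakly-$*$ in $L^\infty(\T^d)$,
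\begin{gather*}
\rho^\la\rightharpoonup b,\qquad \rho^\la u^\la\rightharpoonup bv,\qquad
u^\la\rightharpoonup v+A\nabla\varphi,\qquad \la E^\la\rightharpoonup0,\\
\rho^\la u^\la\otimes u^\la\rightharpoonup bv\otimes v+\om^3A\,n\otimes n .
\end{gather*}
\item[\bf(iii)] For every $t\in(0,T]$ and every classical matrix operator $\mathcal P\in\Psi^0$ with principal symbol $p$,
\[
\lim_{\la\to0}\la^2(\mathcal PE^\la,E^\la)=\int_{\T^d\times S^{d-1}}\!\!\mathrm{tr}\big(p(x,\xi)\,\xi\otimes\xi\big)\,d\nu^E_t,
\qquad \nu_t^E=\om^3A\,dx\,\frac{\delta_n+\delta_{-n}}2 .
\]
\item[\bf(iv)] There is a real function $\vartheta(t,x)$, smooth for $t>0$ and independent of $\la$, with the following property. If $\Theta^\la(t,x)$ solves the Kepler equation
\begin{equation}\label{Kepler}
\Theta^\la-\om^{-1/2}|\nabla\varphi|\re(ae^{i\Theta^\la})=\varphi/\la+\vartheta ,
\end{equation}
then, up to errors bounded by $C\la/t$ on $(0,T]\times\T^d$,
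\begin{gather*}
u^\la=v+\om^{1/2}n\im(ae^{i\Theta^\la}),\qquad
\la E^\la=\om^{3/2}n\re(ae^{i\Theta^\la}),\\
\rho^\la=b\big(1+\om^{-1/2}|\nabla\varphi|\im(ae^{i\Theta^\la})\big)^{-1}.
\end{gather*}
\end{itemize}
\end{Main}

\begin{remark}
If $\nabla|a_\ini|^2\wedge\nabla b\not\equiv0$, then $v$ does not solve \eqref{lake}. The origin of the force can be read from the momentum balance
\[
\partial_t(\rho^\la u^\la)+\dive(\rho^\la u^\la\otimes u^\la-\la^2E^\la\otimes E^\la)+\tfrac12\nabla|\la E^\la|^2=b\nabla V^\la .
\]
By (ii) and (iii) the two anisotropic defects cancel. What remains, divided by $b$, is $\frac1{2b}\nabla(\om^3A)=\frac12\nabla(\om A)+A\nabla\om$.
\end{remark}

\begin{remark}
The initial values in (i) are produced by the proof. We do not claim the conclusion for every family of data with the same limit, nor for the constant family. Such data may put a small amount of wave energy at the critical values of $b$, which our construction avoids. The time $T$ depends on the datum. A restriction on time is natural, because \eqref{Kepler} degenerates when $\om^{-1/2}|a||\nabla\varphi|$ reaches $1$. This is Dawson's wave breaking.
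\end{remark}

The second result concerns Dawson's plane oscillations on $\R^d$, with $b=\la=1$. These are the exact solutions
\[
X=y+Z(\tau,y_1)\mathbf e_1,\qquad Z=Z_1(y_1)\cos\tau+Z_2(y_1)\sin\tau ,
\]
with $Z_1,Z_2\in C^1$. The steepness is $\sigma=\partial_1Z$, and we write $J=1+\sigma$. By \eqref{K}, the linearized equation is
\begin{equation}\label{plane}
\eta''+K\eta=0,\qquad K\eta=Q_X(\eta/J)+\frac\sigma J\,\eta_1\mathbf e_1 .
\end{equation}

\begin{Main}\label{M2}
There are $\delta_0,C>0$, depending only on $d$, such that if $\|\sigma\|_\infty\le\delta_0$, then every solution of \eqref{plane} in $L^2(\R^d)$ satisfies
\[
\|\eta(\tau)\|+\|\eta'(\tau)\|\le C(1+|\tau|)^2\big(\|\eta(0)\|+\|\eta'(0)\|\big),\qquad\tau\in\R .
\]
\end{Main}

\section{Plane oscillations: proof of the Main Theorem \ref{M2}}

Let $\delta=\|\sigma\|_\infty$. The operator $K(\tau)$ is selfadjoint and $2\pi$-periodic, and $\|K-Q\|\le C\delta$ by \eqref{QX}. On $L^2(\R/2\pi\mathbb Z;L^2(\R^d;\mathbb C^d))$ consider
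\[
\LL=D_\tau^2-K,\qquad \LL_0=D_\tau^2-Q,\qquad D_\tau=-i\partial_\tau .
\]
The spectrum of $\LL_0$ consists of integers. Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $\LL$ below and above $\frac12$, and let $\Pi^0_\pm$ be those of $\LL_0$. Riesz's formula gives $\Pi_--\Pi_-^0=O(\delta)$ as a map into $H^2_\tau$. Since $\Pi_-^0$ commutes with $D_\tau$,
\begin{equation}\label{off}
\|\Pi_+D_\tau\Pi_-\|\le C\delta .
\end{equation}

\subsection{The sign of the second variation}

\begin{lemma}\label{sign}
For small $\delta$, we have $\LL\le0$ on the range of $\Pi_-$.
\end{lemma}

\begin{proof}
The range of $\Pi^0_-$ consists of the fields $\beta+g$, where $\beta\in L^2$ does not depend on $\tau$ and $g=g_+e^{i\tau}+g_-e^{-i\tau}$ with gradients $g_\pm$. To such a field we associate
\[
\eta=G\beta+g,\qquad G=\mathrm{diag}(J,1,\dots,1).
\]
The projection $Q_X$ is orthogonal in $L^2(J\,dy)$, and $G^{-T}g$ lies in its range. So for each $\tau$
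\[
\int Q_X(\eta/J)\cdot\bar\eta\,dy=\int|Q_X(\eta/J)|^2J\,dy\ge\int\Big(2\re\big(\eta\cdot G^{-T}\bar g\big)-J|G^{-T}g|^2\Big)dy .
\]
Add $\int(1-J^{-1})|\eta_1|^2$ and use $\eta_1=J\beta_1+g_1$. Denoting by $\perp$ the last $d-1$ components, we obtain
\[
\int K\eta\cdot\bar\eta\,dy\ge\int\Big(|\eta_1|^2-J|\beta_1|^2+(1-\sigma)|g_\perp|^2+2\re(\beta_\perp\cdot\bar g_\perp)\Big)dy .
\]
Both $\sigma$ and $g$ contain only the frequencies $\pm1$ in $\tau$. Hence the right side has the same time average as $\|g_1+\sigma\beta_1\|^2+\|g_\perp\|^2$, and so as $\|\eta'\|^2$. Therefore $(\LL\eta,\eta)\le0$, and a fortiori $(\LL\Pi_-\eta,\Pi_-\eta)\le0$.

The map $\beta+g\mapsto\Pi_-\eta$ is $O(\delta)$-close to the restriction of $\Pi_-$ to the range of $\Pi_-^0$. It is therefore onto the range of $\Pi_-$.
\end{proof}

\subsection{Estimate of the monodromy}
Let $\Omega$ be nonreal with $|\Omega|\le c$, a small fixed constant. Let $\eta$ be periodic and $f=(\LL+2\Omega D_\tau+\Omega^2)\eta$. Applying $\Pi_+$ and using \eqref{off}, we get
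\[
\|\Pi_+\eta\|_{H^2_\tau}\le C\|f\|+C\delta|\Omega|\|\eta\| .
\]
Lemma \ref{sign} then gives $(\LL\eta,\eta)\le C\|f\|^2+C\delta^2|\Omega|^2\|\eta\|^2$. On the other hand,
\[
\im\big(\Omega^{-1}(f,\eta)\big)=\im\Omega\,\big(\|\eta\|^2-|\Omega|^{-2}(\LL\eta,\eta)\big).
\]
For small $\delta$ we conclude that
\begin{equation}\label{res}
\|\eta\|\le C|\im\Omega|^{-2}\|f\| .
\end{equation}

Let $\mathsf M$ be the time $2\pi$ map of \eqref{plane}, and let $\eta$ now be the solution with Cauchy data $\mathbf x$. We make $e^{-i\Omega\tau}\eta|_{[0,2\pi]}$ periodic in $H^2_\tau$ by subtracting a cubic polynomial in $\tau$ of size $C\|(\mathsf M-e^{2\pi i\Omega})\mathbf x\|$. Then \eqref{res} yields
\[
\|\mathbf x\|\le C\|\eta\|_{L^2((0,2\pi)\times\R^d)}\le C|\im\Omega|^{-2}\|(\mathsf M-e^{2\pi i\Omega})\mathbf x\| .
\]
This covers the points $z=e^{2\pi i\Omega}$ with $|z|>1$ in a fixed neighbourhood of $1$. Outside that neighbourhood the resolvent of $\mathsf M$ is bounded, because $\mathsf M=\mathsf M_0+O(\delta)$ with $(\mathsf M_0-I)^2=0$. Boundary points of a spectrum are approximate eigenvalues. So $\mathsf M$ has no spectrum in $|z|>1$, and
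\[
\|(\mathsf M-z)^{-1}\|\le C(|z|-1)^{-2}\qquad(1<|z|\le2).
\]
Cauchy's formula on $|z|=1+1/N$ gives $\|\mathsf M^N\|\le CN^2$. The class of plane oscillations is invariant under reversal and translation of time. This proves the theorem, from any initial time. \qed

\section{Construction of the correctors}

Fix a datum in $\mathcal D$. Put $S=\supp a_\ini$ and $A_\ini=\frac12|a_\ini|^2$. Choose $\chi_*\ge0$ in $G^s$, vanishing near $S$ and positive on the critical set of $b$. Fix $r$ so small that Lemma \ref{lemG} holds up to $4r$ and that $v_\ini$, $a_\ini$, $\chi_*$, $(|\nabla\om|^2+\chi_*)^{\pm1/2}$ belong to $\GG^1_{4r}$. The time $T$ is then taken small.

\subsection{Step 1: the limit system}
By Lemma \ref{lemG} and Piola's identity,
\[
\mathcal N_Yw=\PP(\nabla Y^Tw)+\nabla\Delta_b^{-1}\dive\big(b(Y)(\cof\nabla Y)^Tw\big)
\]
is a bounded operator on $\GG^1_{4r}$ that depends holomorphically on small $Y-\id\in\GG^1_{4r}$. Moreover $\mathcal N_\id=I$. So the ordinary differential equation
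\[
\mathcal N_Y\dot Y=v_\ini-\PP(A_\ini\nabla\phi),\qquad\dot\phi=\om(Y),\qquad(Y,\phi)(0)=(\id,0),
\]
has a solution $(Y_0,\phi_0)$, holomorphic in $t$ near $0$. The two terms of $\mathcal N_Y$ lie in complementary subspaces. With $F_0=\nabla Y_0$ we therefore have
\begin{equation}\label{lead}
\PP(F_0^T\dot Y_0+A_\ini\nabla\phi_0)=v_\ini,\qquad b(Y_0)\det F_0=b,\qquad\dot\phi_0=\om(Y_0).
\end{equation}
Differentiating the first identity shows that $F_0^T(\ddot Y_0+A_\ini(\nabla\om)(Y_0))$ is a gradient. Hence $(v,A,a,\varphi)=(\dot Y_0,A_\ini,a_\ini,\phi_0)\circ Y_0^{-1}$ solves \eqref{B} and the two transport equations of the Main Theorem \ref{M1}.

\subsection{Step 2: the profile equations}
Equation \eqref{ODE} follows from Weber's relation and Gauss's law:
\begin{equation}\label{WG}
\nabla X^T\dot X-v_\ini\ \text{ is a gradient},\qquad
\cof\nabla X:\nabla X''+b(X)\det\nabla X=b .
\end{equation}
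Put $z=\log t$ and $h=\la/t=1/\tau$. We look for
\[
X=Y+\la\zeta(t,y,\phi/\la),\qquad Y=y+tq,\qquad\phi=t\psi ,
\]
where $\zeta(t,y,\theta)$ is $2\pi$-periodic and mean free in $\theta$. In this section a bar denotes the mean in $\theta$, and $\Pi_1$ is the projection on the harmonics $\pm1$. Squares of vectors are bilinear. Set
\[
F=\nabla Y,\quad\kappa=\nabla\psi,\quad k=F^{-T}\kappa,\quad|k|=(k\cdot k+\chi_*)^{1/2},\quad n=k/|k|,\quad\varpi=\om(Y).
\]
The subscript $0$ refers to $(Y_0,\phi_0)$. Since $k_0=\nabla\om+O(t)$, the vector $(\nabla\varphi)(Y_0)=tk_0$ does not vanish on $S$ for $0<t\le T$. We write
\[
\zeta=\varpi^{-1/2}n\,\alpha+W,\qquad\alpha=\Pi_1\alpha,\qquad k_0\cdot\Pi_1W=0 .
\]
The scalar $\alpha$, the vector $W$ and a further scalar $\chi$ will be mean free in $\theta$ and supported in $S$. At leading order
\[
\alpha_0=-\re(a_\ini e^{i\theta}),\qquad W_0=0,\qquad\chi_0=0,\qquad\zeta_0=\varpi_0^{-1/2}n_0\alpha_0 .
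\]

If $\dot\phi=\varpi$, then $h\nabla$ and $\la\partial_t$ act on profiles as
\[
\sD=\kappa\,\partial_\theta+h\nabla,\qquad\sT=\varpi\,\partial_\theta+h\partial_z .
\]
The profiles of the two expressions in \eqref{WG} are then, with $G=F+t\sD\zeta$,
\[
\Upsilon=G^T(\dot Y+\sT\zeta),\qquad
\Gamma=\cof G:(\la^2\nabla\ddot Y+t\sD\sT^2\zeta)+b(Y+\la\zeta)\det G .
\]
We impose
\begin{equation}\label{prof}
\dot\phi=\varpi,\qquad
\Upsilon-\bar\Upsilon=\sD(t\dot Y\cdot\zeta+\chi^\flat+\chi),\qquad
\PP\bar\Upsilon=v_\ini,\qquad t^{-1}(\Gamma-b)=0,
\end{equation}
where $\chi^\flat=\varpi^{1/2}|k|^{-1}\alpha+t\varpi\,\partial_\theta^{-1}\big(|\zeta_\theta|^2-\overline{|\zeta_\theta|^2}\big)$.

The unknown $U=(q,\nabla q,\psi,\nabla\psi,\alpha,W,\chi)$ is sought as a formal series
\[
U=U_0+h\tilde U,\qquad\tilde U=\sum_{j\ge0}h^j\tilde U_j(z,y,\theta).
\]
Thus $Y=Y_0+\la\tilde q$ and $\phi=\phi_0+\la\tilde\psi$. Derivatives are taken at fixed $\la$, so $\partial_z$ acts on the $j$-th coefficient as $\partial_z-j$.

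\subsection{Step 3: reduction to a triangular system}
For $r\le R\le3r$ let
\[
\Sigma_R=\{z\in\mathbb C:\ |\im z|<R,\ \ \re z+|\im z|<\log T+R\}.
\]
We call $\log T+R$ its tip. For $f=\sum_lf^{(l)}e^{il\theta}$, holomorphic on $\Sigma_R$, we use the algebra norms
\[
\|f\|_R=\sup_{z\in\Sigma_R}\sum_l(1+|l|)^pe^{|l|}\,|f^{(l)}(z)|_R .
\]
We take $p=3$ for the unknowns, $p=2$ for Weber's relation and $p=0$ for Gauss's law. This accounts for all the $\theta$ derivatives that occur below. Let $\partial$ stand for $\partial_z$ or $\partial_{y_i}$. Then $\|\partial f\|_{R_1}\le C(R_2-R_1)^{-s}\|f\|_{R_2}$ for $R_1<R_2$.

Put $r_x=r+r(1+x)^{1-s_1/s}$ for $x\ge0$. Passing from $r_x$ to $r_{x+1/10}$, one derivative costs at most $C(1+x)^{s_1}$. For a series $f=\sum h^jf_j$ and $0<\e\le1$ define
\[
[f]_{m,N}=\sum_{j\le N}\frac{\e^j}{j!^\mu(j+1)^{ms_1}}\,\|f_j\|_{r_{j+m/10}} .
\]
Since $i!\,j!\le(i+j)!$ and $\mu\ge s_1$,
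\begin{equation}\label{rules}
[fg]_{m_1+m_2,N}\le[f]_{m_1,N}[g]_{m_2,N},\quad
[\partial f]_{m+1,N}\le C_m[f]_{m,N},\quad
[hf]_{m,N}\le\e[f]_{m+1,N}.
\end{equation}

We say that a series $f$ depending on $\tilde U$ has \emph{order $m$} if:
\begin{itemize}
\item $f_j$ depends only on $\tilde U_0,\dots,\tilde U_j$;
\item for each $\Lambda$ there are $\e_\Lambda,C_\Lambda$ such that, for all $N$ and all $\e\le\e_\Lambda$, the bound $[\tilde U]_{0,N}\le\Lambda$ implies $[f]_{m,N}\le C_\Lambda$.
\end{itemize}
Let $\EE_m$ be the class of series $f_0+hg$, where $g$ has order $m$, and $f_0$ is independent of $\tilde U$ and has all derivatives bounded in $\|\cdot\|_{3r}$. We also write $\EE_m$ for an element of this class. By \eqref{rules},
\[
\EE_{m_1}\EE_{m_2}\subset\EE_{m_1+m_2},\qquad\partial\EE_m\subset\EE_{m+1},\qquad h\EE_{m+1}\subset\EE_m\subset\EE_{m+1}.
\]
Taylor expansion at $U_0$ shows that holomorphic functions of $U$ lie in $\EE_0$. This applies to $F^{\pm1}$, $|k|^{\pm1}$, $\varpi^{\pm1/2}$ and $\zeta$.

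\medskip\noindent\emph{Weber's relation.} We have $t(\sD\zeta)^T\dot Y=\sD(t\dot Y\cdot\zeta)-h(\partial_zF)^T\zeta$. Hence
\[
\Upsilon=F^T\dot Y+\sD(t\dot Y\cdot\zeta)+\varpi F^T\zeta_\theta+t\varpi|\zeta_\theta|^2\kappa+h\big(F^T\partial_z\zeta-(\partial_zF)^T\zeta\big)+th\,\EE_1 .
\]
By the choice of $\chi^\flat$, the second equation in \eqref{prof} reads $\varpi F^TW_\theta-\kappa\chi_\theta=h\EE_1$, that is
\begin{equation}\label{e1}
\varpi_0F_0^T\tilde W_\theta-\kappa_0\tilde\chi_\theta=\EE_1 .
\end{equation}
For the mean we use $n\cdot n=1$ on $S$ and $k_0\cdot\Pi_1W=0$, and we find
\begin{equation}\label{meanW}
\bar\Upsilon=F^T\dot Y+\overline{\alpha^2}\,\nabla\phi+\la\,\EE_1 .
\end{equation}

\noindent\emph{Gauss's law.} Let $\nabla^Y=F^{-T}\nabla$ and $\sD^Y=k\partial_\theta+h\nabla^Y$, so that $G=(I+t\sD^Y\zeta)F$. Every linear combination of $\sD^Y\zeta$ and $\sD^Y\sT^2\zeta$ is a rank one matrix $w\otimes k$ plus $h\EE_1$. Its minors of order $l$ therefore lie in $h^{l-1}\EE_{l-1}$. Also $\la^2\nabla\ddot Y=th^2(\partial_z^2+\partial_z)\nabla q$. Expanding the determinant, the cofactor matrix and $b(Y+th\zeta)$ gives
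\begin{equation}\label{Gam}
\frac\Gamma{\det F}=b(Y)+t\,\sD^Y\!\cdot\big((\sT^2+\varpi^2)\zeta\big)+t^2h\,\mathcal Q(\zeta)+th^2\EE_2 .
\end{equation}
Here $\mathcal Q$ is quadratic. Apart from $\theta$ derivatives, it is a sum of terms $\EE_0\,\zeta\,\nabla\zeta$ and $\EE_1\,\zeta\,\zeta$ whose coefficients do not depend on $\theta$. Furthermore
\[
(\sT^2+\varpi^2)\zeta=\varpi^2(W_{\theta\theta}+W)+2h\varpi^{1/2}\partial_z(\varpi^{1/2}\zeta_\theta)+(h\partial_z)^2\zeta .
\]
So the equation $\Gamma=\bar\Gamma$ becomes
\begin{gather*}
\varpi^2k\cdot(\partial_\theta^3+\partial_\theta)\tilde W+\mathsf R-\bar{\mathsf R}=0,\\
\mathsf R=2\varpi^{1/2}k\cdot\partial_z(\varpi^{1/2}\zeta_{\theta\theta})+\nabla^Y\!\cdot\big(\varpi^2(W_{\theta\theta}+W)\big)+t\mathcal Q(\zeta)+h\EE_2\in\EE_1 .
\end{gather*}
Its harmonics $|l|\ge2$ give
\begin{equation}\label{e2}
k_0\cdot(\partial_\theta^3+\partial_\theta)\tilde W=\EE_1 .
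\end{equation}

The right sides of \eqref{e1} and \eqref{e2} are supported in $S$, because outside $S$ nothing depends on $\theta$. Equation \eqref{e2} and the constraint on $\Pi_1W$ determine $k_0\cdot\tilde W$. Next, apply $F_0^{-T}$ to \eqref{e1}. Its scalar product with $k_0$ determines $\tilde\chi$, and then it determines $\tilde W$. These operations are bounded into the norm with $p=3$. Thus \eqref{e1} and \eqref{e2} take the form
\begin{equation}\label{S1}
(\tilde W,\tilde\chi)=\EE_1 .
\end{equation}

The harmonics $\pm1$ give $\Pi_1\mathsf R=0$. Now $\mathcal Q(\zeta-W)$ contains only the harmonics $0,\pm2$, and $k\cdot\partial_z(n\alpha)=|k|\partial_z\alpha$. Hence
\[
\partial_z\alpha=\Pi_1(\EE_0\,\partial W+\EE_1W)+h\EE_2 ,
\]
again apart from $\theta$ derivatives. We have $\partial_z\alpha_0=0$. Dividing by $h$ and substituting \eqref{S1}, we get
\begin{equation}\label{S2}
(\partial_z-1)\tilde\alpha=\EE_2 .
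\end{equation}

\noindent\emph{The mean flow.} By \eqref{Gam}, $\bar\Gamma=b(Y)\det F+\la\EE_1$. We subtract \eqref{lead} from the remaining equations, use \eqref{meanW}, divide by $\la$ and discard gradients under $\PP$. The result is
\begin{gather*}
\PP\big(F_0^T\partial_t\tilde q-\dot F_0^T\tilde q-\tilde\psi\,\nabla A_\ini+2\,\overline{\alpha_0\tilde\alpha}\,\kappa_0+\EE_1\big)=0,\\
\partial_t\tilde\psi-(\nabla\om)(Y_0)\cdot\tilde q=\EE_0,\qquad
\dive(bF_0^{-1}\tilde q)=g\in\EE_1 .
\end{gather*}
The series $g$ has zero integral for every $\tilde U$, because $\int\bar\Gamma\,dy=\int b\,dy$ identically. To see this, truncate $\tilde U$, put $\theta=\phi/\la+\theta_0$, use Piola's identity and the change of variables $x=X$, and average in $\theta_0$.

We may therefore write $F_0^{-1}\tilde q=w+\nabla\Delta_b^{-1}g$ with $w=\PP w$. Since $F_0^TF_0=I+O(t)$, the operator $\PP F_0^TF_0$ is invertible on the range of $\PP$. Moreover
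\[
\PP\big(F_0^TF_0\,\partial_t\nabla\Delta_b^{-1}g\big)=\PP\big(t^{-1}(F_0^TF_0-I)\nabla\Delta_b^{-1}\partial_zg\big).
\]
We arrive at
\begin{equation}\label{S3}
\partial_t(w,\tilde\psi)=\mathcal B(t)(w,\tilde\psi)+\mathsf f .
\end{equation}
The source $\mathsf f$ is linear in $\overline{\alpha_0\tilde\alpha}$, in series of class $\EE_1$, in $\nabla\Delta_b^{-1}g$ and in $\nabla\Delta_b^{-1}\partial_zg$. Its operator coefficients and $\mathcal B(t)$ are bounded on $\GG^1_R$, uniformly for $r\le R\le3r$ and $z\in\Sigma_{3r}$.

\subsection{Step 4: Gevrey bounds}

\begin{lemma}\label{formal}
System \eqref{prof} has a formal solution, real for real $z$, such that $\|\tilde U_j\|_r\le C^{j+1}j!^\mu$ and $\tilde\psi_0=O(t)$.
\end{lemma}

\begin{proof}
The $j$-th coefficient of a series in $\EE_m$ depends only on $\tilde U_0,\dots,\tilde U_{j-1}$. So at each order we can solve \eqref{S1}, \eqref{S2} and \eqref{S3} in turn. Every point of $\Sigma_R$ is joined to the tip by a path on which $|dz|\le\sqrt2\,d\re z$. Integrating from the tip, we solve
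\[
(\partial_z-j-1)\tilde\alpha_j=f_j\quad(j\ge0),\qquad
(\partial_z-j-t\mathcal B)(w_j,\tilde\psi_j)=t\,\mathsf f_j\quad(j\ge1),
\]
with a gain of a factor $C/(j+1)$. For $j=0$ we integrate \eqref{S3} from $t=0$ instead, which gives $\tilde\psi_0=O(t)$. These operations preserve reality and supports.

Let $\Lambda=\|\tilde U_0\|_{2r}+1$, and assume $[\tilde U]_{0,N-1}\le\Lambda$. Then there are numbers $c_j$ with
\[
\sum_{1\le j\le N}\frac{\e^{j-1}c_j}{(j-1)!^\mu}\le C_\Lambda
\]
such that each series $f\in\EE_m$, $m\le2$, occurring in \eqref{S1}--\eqref{S3} satisfies $\|f_j\|_{r_{j-4/5}}\le j^{ms_1}c_j$.

At the radius $r_{j-4/5}$, the coefficients $\tilde W_j$ and $\tilde\chi_j$ are bounded by $j^{s_1}c_j$, and $\tilde\alpha_j$ is bounded by $Cj^{2s_1-1}c_j$. Passing to the radius $r_j$ pays for one more derivative. Thus $\mathsf f_j$ is bounded in $\GG^1_{r_j}$ by $C(j^{3s_1-1}+j^{2s_1})c_j$. After integration, $\tilde q_j$ and $\tilde\psi_j$ are bounded in $\GG^1_{r_j}$ by $Cj^{3s_1-2}c_j$. Altogether $\|\tilde U_j\|_{r_j}\le Cj^\mu c_j$, and so
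\[
[\tilde U]_{0,N}\le\Lambda-1+C\e C_\Lambda\le\Lambda
\]
if $\e$ is small, independently of $N$. The lemma follows by induction.
\end{proof}

\subsection{Step 5: the approximate solution}

\begin{proposition}\label{app}
There are $\tau_0$ and smooth maps $\Xa$, defined for $\tau_0\le\tau\le T/\la$, such that for every $m\ge1$
\begin{equation}\label{resid}
\|\Xa''-\FF(\Xa)\|_{H^m}\le C_m\la e^{-2\tau^{0.94}},\qquad
\|\Xa-\id\|_{C^m}+\|\Xa'\|_{C^m}\le C_m\la\tau^m .
\end{equation}
Evaluate $\zeta_0$ at $\theta=\Theta:=\phi_0/\la+\tilde\psi_0$. Then, up to uniform errors $O(1/\tau)$,
\begin{gather}
\la^{-1}(\Xa-Y_0)=\tilde q_0+\zeta_0,\qquad
\partial_t\Xa=\dot Y_0+\varpi_0\partial_\theta\zeta_0,\qquad
\la\partial_t^2\Xa=-\varpi_0^2\zeta_0,\label{ex1}\\
\nabla\Xa=F_0+\partial_\theta\zeta_0\otimes\nabla\phi_0,\qquad
\nabla(\FF(\Xa))=-\varpi_0^2\,\partial_\theta\zeta_0\otimes\nabla\phi_0 .\label{ex2}
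\end{gather}
\end{proposition}

\begin{proof}
Replace $\tilde U$ by $\sum_{j<N}h^j\tilde U_j$, and let $X_N$ be the resulting map. By Lemma \ref{formal}, this sum and each of its derivatives in $(z,y,\theta)$ are bounded for real $z\le\log T$ and complex $|h|\le cN^{-\mu}$, uniformly in $N$. The residuals of \eqref{prof} are holomorphic in $h$ on this disc. They are bounded there with each derivative, and they vanish to order at least $N$ at $h=0$. Let $N$ be comparable to a small multiple of $\tau^{1/\mu}$. Schwarz's lemma shows that at $h=1/\tau$ the residuals and their derivatives are $O(e^{-N})$.

This applies in particular to $\dot\phi-\varpi$, so replacing $\sT$ by the true time derivative gives errors of the same size. After the substitution $\theta=\tau\psi$, each $y$ derivative costs a factor $C\tau$. Hence
\[
\nabla X_N^T\dot X_N=v_\ini+\nabla\pi+r_1,\qquad
\cof\nabla X_N:\nabla X_N''+b(X_N)\det\nabla X_N=b+\la r_2,
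\]
where $r_1,r_1',r_2$ are $O(e^{-c\tau^{1/\mu}})$ in every $H^m$. We differentiate the first identity in time and use \eqref{F}. This gives
\[
\MM_{X_N}\big(X_N''-\FF(X_N)\big)=\la Pr_1'+\la\nabla\Delta^{-1}r_2 .
\]
Since $1/\mu>0.94$, Lemma \ref{lemF} yields the first bound in \eqref{resid} for $X_N$.

Choose one $N$ for each dyadic range of $\tau$, and glue the maps $X_N$ by a dyadic partition of unity. On the overlaps they differ by $O(\la e^{-c\tau^{1/\mu}})$ in $H^m$, together with two $\tau$ derivatives. So the bound persists. The other statements are read off from the ansatz.
\end{proof}

\section{Estimates for the linearized flow}

\begin{proposition}\label{growth}
Let $K=-d\FF(\Xa)$, with $T$ small and $\tau_0$ large. Between any two times in $[\tau_0,\tau]$, where $\tau\le T/\la$, the propagator of $\eta''+K\eta=0$ has norm at most $C_m\exp(\tau^{0.935})$ on $H^m\times H^m$.
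\end{proposition}

Fix $\tau_*\ge\tau_0$ and $t_*=\la\tau_*$. In this section
\[
h=1/\tau_*,\qquad\e=h^{1/5},\qquad\ell=h^{3/5},\qquad R=h^{-4/5},\qquad L=c\,h^{-1/15},
\]
where $c\le1$ will be small. These scales satisfy
\[
\ell^2/h=Rh=1/(R\ell)=\e,\qquad hL^2+\ell L\le2\e .
\]
We work on the window $|\tau-\tau_*|\le L$. For linear expressions in $\eta$, the symbol $O(\e)$ denotes an $L^2$ error bounded by $C\e\|\eta\|$.

\subsection{Freezing the slow time}
Take $Y_0(t_*,y)$ as the new label, and call it $y$ again. By \eqref{lead} this preserves the measure $b\,dy$ and the formula \eqref{K}. Let $a,n,k$ be $a_\ini,n_0,k_0$ at time $t_*$, in the new label. Set
\begin{gather*}
\Theta^\flat=\Theta(t_*,y)+\om(y)(\tau-\tau_*),\qquad
Z=-\la\om^{-1/2}\re(ae^{i\Theta^\flat}),\qquad X=y+Zn,\\
\sigma=t_*|k|\om^{-1/2}\im(ae^{i\Theta^\flat}),\qquad J=1+\sigma .
\end{gather*}
Then $|\sigma|\le CT$, $|Z|\le Ch$, $\nabla Z=\sigma n+O(\e)$ and $\Theta-\Theta^\flat=O(hL^2)$. By \eqref{ex2}, both $\nabla\Xa$ and $G=\nabla X$ equal $I+\sigma n\otimes n+O(\e)$. So \eqref{QX}, \eqref{K} and \eqref{ex2} give
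\[
K=K^\flat+O(\e),\qquad K^\flat=Q_X\varrho+\frac{b\sigma}J\,n\otimes n,\qquad\varrho=\frac b{\det G}.
\]
The operator $K^\flat$ is selfadjoint on $L^2(b\,dy)$. Since $|X-y|\le Ch$, we also have
\begin{equation}\label{shift}
\|f\circ X^{\pm1}-f\|\le Ch\|\nabla f\| .
\end{equation}

\subsection{Low frequencies}
Let $\Pi$ be a smooth, real, even Fourier cutoff, equal to $1$ for $|\xi|\le R$ and to $0$ for $|\xi|\ge2R$. The next lemma says that long waves do not see the oscillation.

\begin{lemma}\label{low}
$K^\flat\Pi=Qb\Pi+O(\e)$ and $\Pi K^\flat=Qb\Pi+O(\e)$.
\end{lemma}

\begin{proof}
Let $w=b\Pi\eta$, so that $h\|w\|_{H^1}\le C\e\|\eta\|$. On the support of $a$ put $w_\parallel=(n\cdot w)n$ and $w_\perp=w-w_\parallel$. By \eqref{QX} and \eqref{shift},
\begin{align*}
K^\flat\Pi\eta&=Q_Xw+(I-Q_X)\Big(\frac\sigma Jw_\parallel\Big)-Q_X\Big(\frac\sigma Jw_\perp\Big)+O(\e)\\
&=Qw+\MM_X^{-1}\big(P(\sigma w_\parallel)-Q(\sigma w_\perp)\big)+O(\e).
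\end{align*}
Now
\[
\sigma w_\parallel=\nabla(Z\,n\cdot w)+O(\e),\qquad
\sigma w_\perp=\dive\big(Z(w\otimes n-n\otimes w)\big)+O(\e).
\]
The first main term is a gradient and the second is divergence free. This proves the first claim. The second follows by taking adjoints in $L^2(b\,dy)$, since $Qb$ is selfadjoint there and $[b,\Pi]=O(1/R)$.
\end{proof}

\subsection{High frequencies}
Choose a partition $\sum_i\chi_i^2=1$ with $|\nabla\chi_i|\le C/\ell$, where the $\chi_i$ are supported in balls of radius $C\ell$ and centres $y_i$ with bounded overlap. We regard each ball as a subset of $\R^d$.

In the definition of $\sigma$, freeze $a$, $k$, $\om$ and $\tilde\psi_0$ at $y_i$, and replace $\phi_0/\la$ by its affine approximation at $y_i$. This defines on $\R^d$ the steepness $\sigma_i$ of a plane oscillation $X_i$ with direction $n(y_i)$ and frequency $\om(y_i)$. If $a(y_i)=0$, then $X_i=\id$. On the $i$-th ball,
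\[
|\sigma-\sigma_i|\le C(\ell+\ell L+\ell^2/h)\le C\e,\qquad|G-\nabla X_i|\le C\e .
\]
Let $K_i$ be $b(y_i)$ times the corresponding operator \eqref{plane}. For $T$ small, the Main Theorem \ref{M2} applies to $\partial_\tau^2+K_i$, after a rotation and a rescaling of time.

\begin{lemma}\label{high}
If $\eta^\sharp=(I-\Pi)\eta$, then $\sum_i\|\chi_iK^\flat\eta^\sharp-K_i(\chi_i\eta^\sharp)\|^2\le C\e^2\|\eta\|^2$.
\end{lemma}

\begin{proof}
Only the nonlocal term $\mathsf E=Q_X(\varrho\eta^\sharp)$ needs an argument. Let $f=(\varrho\eta^\sharp)\circ X^{-1}$. For a test field $g$ we have $\int f\cdot g\,dx=\int b\eta^\sharp\cdot g\circ X\,dy$. So \eqref{shift} gives $\|f\|_{H^{-1}}\le C\|\eta\|/R$. Consequently $Qf=\nabla p$ and $Pf=\dive\Phi+c_0$, where $\Phi$ is skew symmetric, $c_0$ is constant and
\[
\|p\|+\|\Phi\|+|c_0|\le C\|\eta\|/R .
\]
Pulling back by $X$ we obtain
\[
G^T\mathsf E=\nabla(p\circ X),\qquad
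(\cof G)^T(\varrho\eta^\sharp-\mathsf E)=\dive\Phi_X+(\cof G)^Tc_0,
\]
with the skew symmetric field $\Phi_X=(\det G)G^{-1}(\Phi\circ X)G^{-T}$.

Multiply by $\chi_i$ and move $\chi_i$ inside the derivatives. The errors are of size $1/(R\ell)=\e$, in the sense of square sums over $i$. In the same sense,
\[
P(G^T\chi_i\mathsf E)=O(\e),\qquad Q\big((\cof G)^T\chi_i(\varrho\eta^\sharp-\mathsf E)\big)=O(\e)\qquad\text{on }\R^d .
\]
Here we may replace $G$ by $\nabla X_i$ and $\varrho$ by $\varrho_i=b(y_i)/(1+\sigma_i)$. Then \eqref{QX} gives
\[
\chi_i\mathsf E=Q_{X_i}(\chi_i\mathsf E)+O(\e)=Q_{X_i}(\varrho_i\chi_i\eta^\sharp)+O(\e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $\eta''+K\eta=0$. By Lemmas \ref{low} and \ref{high},
\[
(\partial_\tau^2+Qb)\Pi\eta=O(\e),\qquad(\partial_\tau^2+K_i)(\chi_i\eta^\sharp)=O(\e),
\]
the second in the sense of square sums. The first propagator grows at most linearly, since $Qb\ge0$ on $L^2(b\,dy)$. The others grow at most quadratically. Let $\mathsf N$ be the supremum of $\|\eta\|+\|\eta'\|$ over the window, and $\mathsf N_*$ its value at $\tau_*$. Duhamel's formula gives
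\[
\mathsf N\le CL^2\mathsf N_*+C\e L^3\mathsf N .
\]
Since $\e L^3=c^3$, we get $\mathsf N\le CL^2\mathsf N_*$ for $c$ small.

Two times in $[\tau_0,\tau]$ are joined by $O(\tau^{14/15})$ windows. So the $L^2$ propagator is bounded by $\exp(C\tau^{14/15}\log\tau)$. By \eqref{QX} and \eqref{resid}, the iterated commutators of $K$ with space derivatives are bounded on $L^2$ by powers of $\tau$. Induction on $m$ and Duhamel's formula give the bound $\exp(C_m\tau^{14/15}\log\tau)$ in $H^m$. Finally $14/15<0.935$.
\end{proof}

\section{Proof of the Main Theorem \ref{M1}}

\subsection{The exact solutions}
Let $X=\Xa+\la\eta$ solve \eqref{ODE} backward in time, with $\eta=\eta'=0$ at $\tau=T/\la$. Fix $m>d/2+2$. As long as $\|\eta\|_{H^m}\le1$, Lemma \ref{lemF} and \eqref{resid} give
\[
\|\eta''+K\eta\|_{H^m}\le C_me^{-2\tau^{0.94}}+C_m\tau^{C_m}\|\eta\|_{H^m}^2 .
\]
Suppose that
\begin{equation}\label{boot}
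\|\eta\|_{H^m}+\|\eta'\|_{H^m}\le e^{-\tau^{0.94}}
\end{equation}
holds on $[\tau_1,T/\la]$. By Proposition \ref{growth}, the left side at $\tau_1$ is at most
\[
C_m\int_{\tau_1}^\infty\tau^{C_m}\exp\big(\tau^{0.935}-2\tau^{0.94}\big)\,d\tau\le\tfrac12e^{-\tau_1^{0.94}},
\]
provided $\tau_1\ge\bar\tau_m$, where $\bar\tau_m$ is independent of $\la$. By continuity, $X$ exists and satisfies \eqref{boot} on $[\bar\tau_m,T/\la]$. In particular \eqref{ex1} and \eqref{ex2} hold for $X$.

It remains to cross the initial layer. Put $\Xi=(X-\id)/\la$. By \eqref{resid} and \eqref{boot}, the pair $(\Xi,\Xi')$ is bounded in $H^m$ at $\bar\tau_m$. Since $\FF(\id)=0$ and $d\FF(\id)=-Qb$,
\begin{equation}\label{inner}
\Xi''=-Q(b\,\Xi)+O(\la\|\Xi\|_{H^m}^2)\qquad\text{in }H^m .
\end{equation}
So for small $\la$ the solution extends to $\tau=0$, with $\Xi,\Xi',\Xi''$ bounded in $H^m$. It is smooth by Lemma \ref{lemF}, and by uniqueness it does not depend on $m$. We have obtained a smooth solution of \eqref{EP} on $[0,T]$.

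\subsection{Passage to the limit}
\begin{itemize}
\item[\bf(i)] On each bounded interval of $\tau$, the functions $\Xi,\Xi',\Xi''$ are bounded in every $H^m$ as $\la\to0$. By \eqref{inner}, along a subsequence $(\Xi',\Xi'')=(\dot X,\la\ddot X)$ converges in $C^\infty(\T^d)$, locally uniformly in $\tau$, to a solution $(u,e)$ of \eqref{lin}.

For fixed $\tau$ we have $t\to0$. Since $\tilde\psi_0=O(t)$, it follows that $\Theta\to\tau\om$. So \eqref{ex1} shows that $(u,e)$ satisfies \eqref{asy}. By conservation of energy, only one solution of \eqref{lin} has these asymptotics. Hence $(u,e)(0)=(u_\ini,e_\ini)$, and the whole family converges. Since $X(0)\to\id$ in $C^\infty$, (i) follows.

\item[\bf(iv)] For bounded $\tau$ all terms are bounded and there is nothing to prove. For large $\tau$ let $x=X(t,y)$. Taylor's formula and \eqref{ex1} give
\[
\varphi(t,x)/\la=\Theta-\tilde\psi_0+(\nabla\varphi)(Y_0)\cdot(\tilde q_0+\zeta_0)+O(1/\tau).
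\]
Also $x-Y_0=O(\la)$. Thus $\Theta(t,y)$ solves \eqref{Kepler} at $(t,x)$ up to $O(1/\tau)$, with
\[
\vartheta=\big(\tilde\psi_0-(\nabla\varphi)(Y_0)\cdot\tilde q_0\big)\circ Y_0^{-1}.
\]
The derivative of the left side of \eqref{Kepler} with respect to $\Theta^\la$ is $1+\sigma$, where $\sigma=\om^{-1/2}|\nabla\varphi|\im(ae^{i\Theta^\la})=O(T)$. Hence $\Theta(t,y)=\Theta^\la(t,x)+O(1/\tau)$. The formulas for $u^\la$ and $\la E^\la$ now follow from \eqref{ex1}. The formula for $\rho^\la$ follows from \eqref{ex2} and \eqref{lead}.

\item[\bf(ii)] Fix $t>0$. The main terms in (iv) are smooth functions of $x$ and $\varphi/\la$, periodic in the second variable. They depend on that variable only on $\supp a$, where $\nabla\varphi\ne0$. Their weak limits are therefore their averages in the second variable. By \eqref{Kepler}, these are the averages in $\Theta$ against $(1+\sigma)\,d\Theta/2\pi$. The squares of $\re(ae^{i\Theta})$ and $\im(ae^{i\Theta})$ have mean $A$, and monomials of odd degree have mean zero. This gives all the limits in (ii).

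\item[\bf(iii)] In the same way,
\[
\la E^\la=n\sum_{l\ne0}c_l(x)e^{il\varphi/\la}+o(1),\qquad c_{-l}=\bar c_l,\qquad\sum_l|c_l|^2=\om^3A .
\]
On the $l$-th term, $\mathcal P$ acts as multiplication by $p(x,(\operatorname{sign}l)\,n)$, up to $o(1)$ in $L^2$. Different harmonics are asymptotically orthogonal. This gives (iii). \qed
\end{itemize}

\end{document}
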